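\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Spt}{\mathcal{S}\mathrm{pt}}
\newcommand{\Sm}{\mathcal{S}\mathrm{m}}
\newcommand{\Sch}{\mathcal{S}\mathrm{ch}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}_k}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
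\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Comparison of Stable Homotopy Categories by a Moving Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Levine, Wilson--{\O}stv{\ae}r and Zargar that the constant functor
\[\SH[1/p]\rightarrow\SH(k)[1/p]\]
is fully faithful for every algebraically closed field $k$ of exponential characteristic $p$. The mod $\ell$ homology of the endomorphism spectrum of the motivic sphere is computed directly, from rigidity and a moving lemma whose proof is a degree count on a curve. The argument is the same in all characteristics. It does not use the slice filtration, the norm residue theorem, the motivic Steenrod algebra or the theory of framed motives. It also gives a Suslin--Voevodsky theorem for effective motivic spectra.
\end{abstract}
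\maketitle
\tableofcontents

\section{Introduction}\label{intro}
An algebraic substitute for a topological theory can be tested over an algebraically closed field, where it ought to return the topological answer. Suslin and Voevodsky carried out this test for algebraic singular homology: with finite coefficients prime to the characteristic, it is dual to \'etale cohomology \cite{SV}. For stable homotopy theory, the test asks whether the functor $c:\SH\rightarrow\SH(k)$ induced by constant presheaves is fully faithful.

Levine proved that it is in characteristic zero \cite{Levine}. He compares the slice tower of the sphere with its Betti realization. This requires the computation of the zeroth slice, the description of slices as motives, and the convergence of the slice tower \cite{slice}, which rests on the norm residue theorem. The $2$-completed stems can also be compared through the motivic Steenrod algebra \cite{DI,HKO}. Wilson and {\O}stv{\ae}r used the motivic Adams spectral sequence to carry Levine's result to characteristic $p$, after inverting $p$ \cite{WO}. Zargar treated all characteristics at once, by running the slice argument with an \'etale realization valued in pro-spectra \cite{Zargar}. More recently, Druzhinin and Sande obtained the $\ell$-complete comparison without slices \cite{DS}. They develop an \'etale version of the Garkusha--Panin theory of framed motives \cite{GP}, compare it with the Nisnevich version, and apply Bachmann's description of the \'etale motivic category \cite{Bachmann1,Bachmann2}.

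In this paper, we work instead with the definition of a suspension spectrum. Write $\Gamma$ for the right adjoint of $c$, so that $\pi_n\Gamma E=\underline{\pi}_{n,0}(E)(k)$. Our results are as follows.

\begin{theorem}[Theorem~\ref{full}]
For every algebraically closed field $k$, with exponential characteristic $p$, the functor $c[1/p]:\SH[1/p]\rightarrow\SH(k)[1/p]$ is fully faithful.
\end{theorem}

\begin{theorem}[Theorem~\ref{susvoe}]
For such a field, every prime $\ell\neq p$ and every effective motivic spectrum $E$, there is a natural isomorphism
\[H^*_{\et}(E;\Z/\ell)\cong H^*(\Gamma E;\Z/\ell).\]
\end{theorem}

Here is the idea. By the Hurewicz theorem, we only have to find the ordinary homology of $\Gamma\one$. A mod $\ell$ homology class is represented by Nisnevich cochains on the schemes $(\PP^1)^n\times\Delta^m$, with coefficients in the reduced free sheaf on $(\PP^1)^{\wedge n}$. With \'etale cochains the answer is easy to compute. To compare the two, we collapse the coefficient sphere onto the graph of the $d$-th power map of $(\PP^1)^n$. For large $d$, the supports of the cochains become quasi-finite over $\Delta^m$. Over the absolute integral closure of $\Delta^m$, such supports have algebraically closed residue fields, so the two topologies agree on them. Finally, rigidity shows that nothing is lost by passing to this cover.

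Besides standard properties of Nisnevich and \'etale cohomology, we quote three results. The first is the Suslin--Gabber rigidity theorem, in the form given in \cite{AD}. It says that a mod $\ell$ cohomology theory is locally constant, and gives no information on its value at a point. The second is de Jong's theorem on alterations. The third is the description of $\SH(k)_{\Q}$ by Morel and Cisinski--D\'eglise. It is used only to exclude rational classes, as it is in the proofs by slices. The comparison of torsion, which is where the higher stable stems lie, is proved here.

Several ideas are borrowed. The combination of rigidity with $h$-descent in section~\ref{rigidity} is the method of \cite{SV}. The closest earlier proof is that of \cite{DS}, which also compares Nisnevich and \'etale infinite loop objects. That paper records Panin's suggestion that a proof along the lines of \cite{SV} should exist, based on framed correspondences. The result of section~\ref{tate} is due to Bachmann. Moving supports until they are equidimensional over $\Delta^m$ goes back to Suslin \cite{Suslin}, and appears for framed correspondences in \cite{GNP}. Intersecting with the graph of a high power map is the device of Voevodsky's cancellation theorem \cite{Cancel}. What we add is the observation that such a move can be made on the coefficient sheaf itself, so that no geometric model for the infinite loop space is needed.

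We use the language of $\infty$-categories and index homologically. Throughout, $k$ is algebraically closed of exponential characteristic $p$, the letter $\ell$ denotes a prime different from $p$, and $\Lambda=\Z/\ell$. The category $\Sch/k$ consists of the separated $k$-schemes of finite type, and $\Sm/k$ of the smooth ones. We write $\Spt(k)$ for the $\infty$-category of motivic spectra and $\one$ for its unit. As usual, $\SH[1/p]$ and $\SH(k)[1/p]$ are the full subcategories of objects on which $p$ acts invertibly.

\section{Motivic Localization and Suspension Spectra}\label{motivic}
In this section, we express the homology of $\Gamma\Sigma^{\infty}_{\PP^1}X_+$ in terms of sheaf cohomology. All of this is standard.

Unless stated otherwise, presheaves take values in the derived $\infty$-category of $\Lambda$. We write $\Lambda[X]$ for the free presheaf on a scheme $X$. Let $B\in\Sch/k$, let $F$ be a presheaf on $\Sch/B$, and let $\tau\in\{\Nis,\et\}$. Denote by $R\Gamma_{\tau}(U,F)$ the hypercohomology of the sheafification of $F$, and put
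\[CF(U):=|F(U\times\Delta^{\bullet})|,\qquad L_{\tau}F(U):=|R\Gamma_{\tau}(U\times\Delta^{\bullet},F)|,\]
where $\Delta^{\bullet}$ is the cosimplicial scheme of algebraic simplices. Recall that $C$ is left adjoint to the inclusion of the $\A^1$-invariant presheaves.

\begin{lemma}\label{loc}
The functors $R\Gamma_{\tau}(U,-)$ preserve colimits, and $L_{\tau}$ is the localization onto the $\A^1$-invariant $\tau$-hypersheaves. The same holds on $\Sm/k$, and for presheaves of spectra when $\tau=\Nis$.
\end{lemma}
\begin{proof}
The Nisnevich cohomological dimension of $U$ is at most $\dim U$, and its \'etale $\ell$-cohomological dimension is at most $2\dim U$ \cite[X]{SGA4}. Sheaf cohomology on $U$ commutes with direct sums, so by these bounds hypercohomology does too. Being exact, it preserves all colimits. Hypersheaves are therefore closed under colimits of presheaves. In particular $C$ preserves them, which gives the second claim.
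\end{proof}

The maps inverted by $L_{\Nis}$ are called \textit{motivic equivalences}. They are also inverted by $L_{\et}$. Both localizations are compatible with tensor products, and by their formula they commute with restriction from $\Sch/k$ to $\Sch/B$ or $\Sm/k$.

Let $T:=\ker(\Lambda[\PP^1]\rightarrow\Lambda)$ and $\Omega:=\underline{\Hom}(T,-)$. Since $T^{\otimes n}$ is a direct summand of $\Lambda[(\PP^1)^n]$, the complex $\Omega^nF(V)$ is a natural direct summand of $F((\PP^1)^n\times V)$. For $X\in\Sm/k$, define a presheaf on $\Sch/k$ by
\[M^X_{\tau}:=\colim_n\ \Omega^nL_{\tau}(T^{\otimes n}\otimes\Lambda[X]).\]
Its restriction to $\Sm/k$ is the zeroth term of a motivic spectrum $E^X_{\tau}$, whose $m$-th term is $\colim_n\Omega^nL_{\tau}(T^{\otimes (m+n)}\otimes\Lambda[X])$. The terms and bonding equivalences are $\Lambda$-linear, so $\ell$ kills the identity of $E^X_{\tau}$.

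The usual formula for a suspension spectrum, combined with lemma~\ref{loc}, reads
\begin{equation}\label{suspension}
\Gamma\Sigma^{\infty}_{\PP^1}X_+\simeq\colim_n\ \Big(\Omega^n_{\PP^1}L_{\Nis}\Sigma^{\infty}_{S^1}\big((\PP^1)^{\wedge n}\wedge X_+\big)\Big)(k).
\end{equation}
On presheaves of spectra, $\Omega_{\PP^1}$ and $L_{\Nis}$ preserve colimits, and so commute with $H\Lambda\wedge-$. Here $H\Lambda$ is the ordinary Eilenberg--Mac Lane spectrum. Hence
\begin{equation}\label{homology}
H\Lambda\wedge\Gamma\Sigma^{\infty}_{\PP^1}X_+\simeq M^X_{\Nis}(k).
\end{equation}
We also need an easy case of Morel's connectivity theorem.

\begin{lemma}\label{connective}
The spectrum $\Gamma\one$ is connective.
\end{lemma}
\begin{proof}
In the $n$-th term of \eqref{suspension}, replace $(\PP^1)^{\wedge n}$ by the equivalent motivic space $S^n\wedge\Gm^{\wedge n}$. The resulting presheaf of spectra is $n$-connective, so its Nisnevich hypercohomology on $(\PP^1)^n\times\Delta^m$ is $(-m)$-connective. The $m$-th layer in the skeletal filtration of the geometric realization is the $m$-fold suspension of a summand of this spectrum. Thus every layer is connective.
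\end{proof}

\section{Rigidity and the \texorpdfstring{$h$}{h}-Topology}\label{rigidity}
In this section, we give a criterion for a homology class of $M^X_{\tau}(k)$ to vanish. It comes from the following form of the Suslin--Gabber rigidity theorem, which is proved by a Picard group argument on relative curves.

\begin{theorem}[Theorem 1.2 of \cite{AD}]\label{AD}
Suppose $E\in\SH(k)$ satisfies $\ell\cdot\mathrm{id}_E=0$. Let $v$ be a closed point of $V\in\Sm/k$. For every $i\in\Z$, restriction to $v$ is an isomorphism
\[\colim_{V'}\ [\Sigma^i\Sigma^{\infty}_{\PP^1}V'_+,E]\xrightarrow{\sim}[\Sigma^i\one,E],\]
where $V'$ runs through the \'etale neighbourhoods of $v$.
\end{theorem}

Recall that \'etale covers and proper surjections are covers for the $h$-topology on $\Sch/k$. By de Jong's theorem, every object has an $h$-cover by smooth schemes \cite[Theorem 4.1]{deJong}. The presheaf
\[\Lambda_{\et}:=R\Gamma_{\et}(-,\Lambda)\]
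is $\A^1$-invariant \cite[XV]{SGA4} and agrees with $R\Gamma_h(-,\Lambda)$ \cite[\S10]{SV}.

\begin{definition}
A presheaf on $\Sch/k$ is \textit{$h$-acyclic} if every section of each of its homology presheaves vanishes on some $h$-cover. A presheaf $M$ is \textit{rigid} if the canonical map to $M$ from the constant presheaf with value $M(k)$ has $h$-acyclic cofiber.
\end{definition}

\begin{lemma}\label{isrigid}
The presheaves $M^X_{\Nis}$, $M^X_{\et}$ and $\fib(M^X_{\Nis}\rightarrow M^X_{\et})$ are rigid.
\end{lemma}
\begin{proof}
Consider the cofiber of $M^X_{\tau}(k)\rightarrow M^X_{\tau}$. By theorem~\ref{AD} for $E^X_{\tau}$, its \'etale stalks at closed points of smooth schemes are zero. So its homology classes over a smooth scheme vanish on an \'etale cover. By de Jong's theorem, it is $h$-acyclic. Finally, rigid presheaves are closed under fibers.
\end{proof}

\begin{lemma}\label{detect}
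Let $M$ be a rigid presheaf and let $i\in\Z$.
\begin{enumerate}
\item Evaluation at $k$ is a bijection $[M,\Lambda_{\et}[i]]\rightarrow\Hom(H_iM(k),\Lambda)$.
\item If $A$ is $h$-acyclic, then every map $CA\rightarrow M$ induces the zero map $H_iCA(k)\rightarrow H_iM(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Lambda_{\et}=R\Gamma_h(-,\Lambda)$, every map from an $h$-acyclic presheaf to a shift of $\Lambda_{\et}$ is null. In (1) we may therefore replace $M$ by the constant presheaf $M(k)$, and the claim follows from $\Lambda_{\et}(k)=\Lambda$. For (2), homotopy invariance gives
\[[CA,\Lambda_{\et}[i]]=[A,\Lambda_{\et}[i]]=0.\]
By (1), every linear form on $H_iM(k)$ then vanishes on the image of $H_iCA(k)$.
\end{proof}

\section{The \'Etale Tate Object}\label{tate}
In this section, we compute $M^X_{\et}$. Let $\mathcal{D}_{\et}$ be the symmetric monoidal $\infty$-category obtained from presheaves on $\Sch/k$ by the localization $L_{\et}$. On smooth schemes, the next proposition is contained in \cite[Corollary 3.2]{Bachmann2}. We give a direct proof, whose last step is the argument of \cite[Proposition 2.1]{Bachmann2}.

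\begin{proposition}\label{etale}
In $\mathcal{D}_{\et}$ we have $T\simeq\Lambda[2]$. Consequently, the natural map $L_{\et}\Lambda[X]\rightarrow M^X_{\et}$ is an equivalence. In particular, $M^{\Spec k}_{\et}\simeq\Lambda_{\et}$.
\end{proposition}
\begin{proof}
Let $G:=\ker(\Lambda[\Gm]\rightarrow\Lambda)$. The standard cover of $\PP^1$ gives $T\simeq G[1]$, compatibly with scaling by $a\in k^{\times}$. As $a$ is a square, it acts on $\PP^1$ through a matrix in $\mathrm{SL}_2(k)$. This is a product of elementary matrices, so the action is $\A^1$-homotopic to the identity. Hence $a$ acts as the identity on $G$ in $\mathcal{D}_{\et}$. The maps $u(a):=[a]-[1]:\Lambda\rightarrow G$ therefore satisfy
\[u(ab)=u(a)+a\cdot u(b)=u(a)+u(b).\]
Every $a$ is an $\ell$-th power, so $u(a)=0$ in $\mathcal{D}_{\et}$.

Now pass to \'etale sheaves. The $\ell$-th power map of $\Gm$ gives an exact sequence
\[0\rightarrow J\rightarrow G\rightarrow G\rightarrow0.\]
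Let $z$ be translation on $\Lambda[\Gm]$ by a primitive $\ell$-th root of unity $\zeta$. The stalks of $\Lambda[\Gm]$ are free $\Lambda[\mu_{\ell}]$-modules, so
\[J=\operatorname{im}(z-1)\cong\operatorname{coker}(1+z+\dots+z^{\ell-1}).\]
Since $\ell=0$ in $\Lambda$, the augmentation descends to this cokernel. We get a map $r:J\rightarrow\Lambda$ with $r([\zeta]-[1])=1$. Because $u(\zeta)=0$, the map $[\zeta]-[1]:\Lambda\rightarrow J$ factors in $\mathcal{D}_{\et}$ through the boundary map $G[-1]\rightarrow J$. Composing with $r$ shows that $\Lambda$ is a retract of $G[-1]$. Thus $T\simeq\Lambda[2]\oplus T'$ for some $T'$.

The cyclic permutation of $T^{\otimes3}\simeq\Lambda[\A^3]/\Lambda[\A^3\setminus0]$ is homotopic to the identity, since it too is given by a product of elementary matrices. But it carries the summand $T'\otimes\Lambda[2]\otimes\Lambda[2]$ into a complementary summand. So the identity of this summand is zero, and $T'=0$.

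In particular $T$ is invertible in $\mathcal{D}_{\et}$, and all the maps in the colimit defining $M^X_{\et}$ are equivalences.
\end{proof}

\section{Moving to Quasi-Finite Supports}\label{moving}
In this section, we prove the three geometric lemmas behind the comparison. The first replaces $T^{\otimes n}$ by a presheaf whose sections are supported on loci cut out by $n$ equations. The second makes these loci quasi-finite. The third compares the two topologies for such supports.

Fix $n\geq1$ and put $Y:=(\PP^1)^n$. Given a $Y$-scheme $t=(t_1,\dots,t_n):W\rightarrow Y$, a $k$-morphism $f=(f_1,\dots,f_n):W\rightarrow Y$ and an integer $d\geq1$, consider the closed subscheme
\[Z_d(f):=\{f_1=t_1^d,\ \dots,\ f_n=t_n^d\}\subset W.\]
We restrict $T^{\otimes n}\subset\Lambda[Y]$ from $\Sch/k$ to $\Sch/Y$ without changing notation. Thus $\Lambda[Y](W)$ is free on all $k$-morphisms $f:W\rightarrow Y$. Let $Q_d$ be the quotient of $\Lambda[Y]$ by the span of those $f$ with $Z_d(f)=\emptyset$.

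\begin{lemma}\label{collapse}
For every $d$, the composite $T^{\otimes n}\rightarrow\Lambda[Y]\rightarrow Q_d$ is a motivic equivalence on $\Sch/Y$.
\end{lemma}
\begin{proof}
Let $U_i\subset\PP^1_Y$ be the complement of the section $t_i^d$, and let $P_i\subset\Lambda[\PP^1]$ be the free presheaf on the $Y$-scheme $U_i$. Zariski locally on $Y$, the scheme $U_i$ is an affine line, so $P_i\rightarrow\Lambda$ is a motivic equivalence. This map and the map $T\rightarrow\Lambda[\PP^1]/P_i$ have the same cofiber, namely that of $T\oplus P_i\rightarrow\Lambda[\PP^1]$. Taking tensor products, we get a motivic equivalence
\[T^{\otimes n}\rightarrow\bigotimes_{i=1}^n\Lambda[\PP^1]/P_i.\]
The target is the quotient of $\Lambda[Y]$ by those $f$ for which one of the loci $\{f_i=t_i^d\}$ is empty. Every $f$ with $Z_d(f)=\emptyset$ is of this kind Zariski locally on $W$. So the surjection from the target to $Q_d$ is an isomorphism after Zariski sheafification.
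\end{proof}

Let $\mathcal{P}$ be the category of pairs $(V,W)$ of objects of $\Sch/k$ equipped with an \'etale map $W\rightarrow Y\times V$. A morphism consists of a map $V'\rightarrow V$ and a map $W'\rightarrow W$ lying over $Y\times V'\rightarrow Y\times V$.

\begin{lemma}[Moving lemma]\label{move}
Let $(V,W)\in\mathcal{P}$ and let $f:W\rightarrow Y$ be a $k$-morphism. Then $Z_d(f)$ is quasi-finite over $V$ for all sufficiently large $d$.
\end{lemma}
\begin{proof}
We may assume that $V$ is affine. By Zariski's main theorem, $W$ is open in a scheme $\overline{W}$ that is finite over $Y\times V$. The pullback $\mathcal{L}$ of $\mathcal{O}_Y(1,\dots,1)$ to $\overline{W}$ is ample. So $W$ is a finite union of nonvanishing loci of global sections of powers of $\mathcal{L}$, on each of which $f_i$ or $1/f_i$ is a regular function for every $i$. On each such locus, $f_i$ is the ratio of two global sections of a power of $\mathcal{L}$. Let $e$ bound the finitely many exponents that occur. It does not depend on $d$.

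If $Z_d(f)$ is not quasi-finite over $V$, then its fiber over some closed point contains an integral curve. The smooth projective model $D$ of this curve maps to $\overline{W}$, because $\overline{W}$ is proper over $V$. The map is not constant, so
\[\delta:=\deg(\mathcal{L}|_D)=\sum_i\deg(t_i|_D)>0,\]
where constant maps to $\PP^1$ have degree zero. By the choice of $e$, we have $\deg(f_i|_D)\leq e\delta$. But $f_i=t_i^d$ on $D$. Summing over $i$ gives $d\delta\leq ne\delta$, that is, $d\leq ne$.
\end{proof}

A presheaf of $\Lambda$-modules $S$ on $\mathcal{P}$ gives a presheaf on the small \'etale site of each $Y\times V$, together with pullback maps in $V$. We may therefore define a presheaf $K(S)$ on $\Sch/k$ by
\[K(S)(V):=\fib\big(R\Gamma_{\Nis}(Y\times V,S)\rightarrow R\Gamma_{\et}(Y\times V,S)\big).\]
The functor $K$ preserves filtered colimits. A presheaf of $\Lambda$-modules $F$ on $\Sch/Y$ will be viewed on $\mathcal{P}$ through $(V,W)\mapsto F(W)$. In this case,
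\begin{equation}\label{CK}
CK(F)(V)\simeq\fib(L_{\Nis}F\rightarrow L_{\et}F)(Y\times V).
\end{equation}

\begin{lemma}\label{support}
Suppose that, for all $(V,W)\in\mathcal{P}$, each element of $S(V,W)$ restricts to zero outside some closed subscheme of $W$ that is quasi-finite over $V$. Then $K(S)$ is $h$-acyclic.
\end{lemma}
\begin{proof}
Every scheme in $\Sch/k$ is $h$-covered by integral affine ones, so let $V$ be integral and affine. Let $V^+$ be its normalization in an algebraic closure of $k(V)$. It is the limit of the normalizations $V_{\alpha}$ in the finite subextensions, and these are finite and surjective over $V$. It is enough to show that $\colim_{\alpha}K(S)(V_{\alpha})=0$. Note that the residue fields of $V^+$ are algebraically closed, since monic polynomials over $\mathcal{O}(V^+)$ split.

Every separated \'etale $W\rightarrow Y\times V^+$ of finite presentation descends to a system $(V_{\alpha},W_{\alpha})$ for large $\alpha$. Put $S^+(W):=\colim_{\alpha}S(V_{\alpha},W_{\alpha})$. Each section of $S^+$ vanishes outside a closed subscheme that is quasi-finite over $V^+$. By continuity of cohomology,
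\[\colim_{\alpha}R\Gamma_{\tau}(Y\times V_{\alpha},S)\simeq R\Gamma_{\tau}(Y\times V^+,S^+)\]
for both topologies (see \cite[VI.8]{SGA4}, and \cite[Appendix A]{BH} for the Nisnevich site of a non-Noetherian scheme). So it suffices to show that $S^+\rightarrow R\Gamma_{\et}(-,S^+)$ is an equivalence on Nisnevich stalks.

Let $w$ be a point of some $W$, with image $v\in V^+$. The \'etale cohomology of a henselian local scheme is the Galois cohomology of its closed point, so the map on stalks at $w$ is
\[S^+(\mathcal{O}^h_{W,w})\rightarrow R\Gamma\big(\mathrm{Gal}_{\kappa(w)},\,S^+(\mathcal{O}^{sh}_{W,w})\big).\]
If $\kappa(w)$ is algebraic over $\kappa(v)$, then it is algebraically closed, and this map is the identity. Otherwise, no point above $w$ in an \'etale $W$-scheme lies on a subscheme that is quasi-finite over $V^+$. Every section of $S^+$ then vanishes near every such point, and both sides are zero.
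\end{proof}

\section{Proof of the Main Theorem}\label{maintheorem}
In this section, we put the pieces together.

\begin{theorem}\label{full}
For every algebraically closed field $k$, with exponential characteristic $p$, the functor
\[c[1/p]:\SH[1/p]\rightarrow\SH(k)[1/p]\]
is fully faithful.
\end{theorem}

The theorem will follow from a comparison of the two topologies at the point.

\begin{proposition}\label{main}
For every $X\in\Sm/k$, the map $M^X_{\Nis}(k)\rightarrow M^X_{\et}(k)$ is an equivalence.
\end{proposition}

With rational coefficients we use the theorem of Morel and Cisinski--D\'eglise: over a field in which $-1$ is a sum of squares, $\SH(k)_{\Q}$ is equivalent to $\mathrm{DM}(k;\Q)$ as a monoidal category \cite[Theorem 16.1.4 and Corollary 16.2.14]{CD}. Thus
\begin{equation}\label{rational}
\pi_i(\Gamma\one)\otimes\Q\cong H^{-i}(\Spec k,\Q(0)),
\end{equation}
which is $\Q$, generated by the unit, for $i=0$ and is zero otherwise.

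\begin{proof}[Proof of theorem~\ref{full}, assuming proposition~\ref{main}]
Let $N$ be the cofiber of the unit $\mathbb{S}\rightarrow\Gamma\one$. For every prime $\ell\neq p$, formula \eqref{homology} and propositions~\ref{main} and~\ref{etale} give
\[H\Lambda\wedge\Gamma\one\simeq M^{\Spec k}_{\Nis}(k)\simeq M^{\Spec k}_{\et}(k)\simeq\Lambda.\]
The unit comes from the term $n=0$ of these colimits, and so corresponds to $1\in\Lambda$. Hence $H_*(N;\Z/\ell)=0$. By \eqref{rational}, also $H_*(N;\Q)=0$. It follows that $H_*(N;\Z[1/p])=0$. Since $N$ is connective by lemma~\ref{connective}, the Hurewicz theorem gives $N[1/p]=0$.

The functor $\Gamma c$ preserves colimits, because $\one$ is compact. For any spectrum $E$, the cofiber of the unit $E\rightarrow\Gamma cE$ is therefore $E\wedge N$. This vanishes when $p$ acts invertibly on $E$, so $c$ is fully faithful on such spectra.
\end{proof}

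\begin{proof}[Proof of proposition~\ref{main}]
Let $M:=\fib(M^X_{\Nis}\rightarrow M^X_{\et})$ and let $x\in H_iM(k)$. We show that $x=0$.

The class $x$ comes from the $n$-th term of the colimit defining $M$, for some $n\geq 1$. Use this $n$ in section~\ref{moving}, and put $F:=T^{\otimes n}\otimes\Lambda[X]$. By \eqref{CK}, the $n$-th term is a direct summand of $CK(F)$. So there is a map $CK(F)\rightarrow M$ such that $x$ lifts to $H_iCK(F)(k)$.

A section of $F$ over $(V,W)\in\mathcal{P}$ is a finite linear combination of pairs of maps $f:W\rightarrow Y$ and $g:W\rightarrow X$. Let $F_d(V,W)$ consist of the sections that involve only maps $f$ for which $Z_{d'}(f)$ is quasi-finite over $V$ for all $d'\geq d$. This defines a subpresheaf $F_d\subset F$ on $\mathcal{P}$: for a morphism $(V',W')\rightarrow(V,W)$, the map $W'\rightarrow W\times_VV'$ is \'etale, so quasi-finiteness is preserved. By lemma~\ref{move}, $F$ is the increasing union of the $F_d$. Hence $x$ lifts to $H_iCK(F_d)(k)$ for some $d$.

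Let $S$ be the image of $F_d$ in $Q_d\otimes\Lambda[X]$, and consider the commutative diagram
\[\xymatrix{CK(F_d)\ar[r]\ar[d] & CK(F)\ar[r]\ar[d]^{\simeq} & M\\
CK(S)\ar[r] & CK(Q_d\otimes\Lambda[X]). &}\]
The right vertical map is an equivalence by lemma~\ref{collapse} and \eqref{CK}. So the top row factors through a map $CK(S)\rightarrow M$, and $x$ lifts to $H_iCK(S)(k)$.

By the definition of $Q_d$, the class of a pair $(f,g)$ restricts to zero outside $Z_d(f)$. Thus $S$ satisfies the hypothesis of lemma~\ref{support}, and $K(S)$ is $h$-acyclic. Since $M$ is rigid by lemma~\ref{isrigid}, lemma~\ref{detect}(2) gives $x=0$.
\end{proof}

\begin{remark}
The weight enters in one place. In lemma~\ref{move}, there are $n$ equations on fibers of dimension $n$. For $\Sigma^{-1}_{\PP^1}\one$ there would be $n-1$ equations, the supports would be relative curves, and lemma~\ref{support} would not apply.
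\end{remark}

\section{A Suslin--Voevodsky Theorem for Effective Spectra}\label{effective}
Theorem~\ref{full} used proposition~\ref{main} only for $X=\Spec k$. The general case gives a cohomological form of the generalized Suslin--Voevodsky theorems of \cite{Levine,Zargar,DS}.

Put $H_{\et}:=E^{\Spec k}_{\et}\in\Spt(k)$. By proposition~\ref{etale}, its zeroth term is $\Lambda_{\et}$. So it represents the \'etale cohomology of smooth schemes, and $\Gamma H_{\et}\simeq H\Lambda$. For a motivic spectrum $E$, let $H^i_{\et}(E;\Z/\ell):=[E,\Sigma^iH_{\et}]$. Recall that $E$ is \textit{effective} if it lies in the localizing subcategory generated by the spectra $\Sigma^{\infty}_{\PP^1}X_+$ with $X\in\Sm/k$.

\begin{theorem}\label{susvoe}
For every effective $E\in\Spt(k)$ and every prime $\ell\neq p$, the functor $\Gamma$ induces an isomorphism
\[H^*_{\et}(E;\Z/\ell)\xrightarrow{\sim}H^*(\Gamma E;\Z/\ell).\]
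\end{theorem}
\begin{proof}
Both sides of $\map(E,H_{\et})\rightarrow\map(\Gamma E,H\Lambda)$ take colimits in $E$ to limits. We may thus assume that $E=\Sigma^{\infty}_{\PP^1}X_+$. By proposition~\ref{etale}, a class $a\in H^i_{\et}(X;\Lambda)$ is the same as a map
\[M^X_{\et}\simeq L_{\et}\Lambda[X]\rightarrow\Lambda_{\et}[i].\]
Tensoring it with the powers of $T$ gives a map $E^X_{\et}\rightarrow\Sigma^iH_{\et}$, whose composite with $E\rightarrow E^X_{\Nis}\rightarrow E^X_{\et}$ represents $a$. Under \eqref{homology}, the class $\Gamma(a)$ is therefore the linear form
\[H_i(\Gamma E;\Lambda)=H_iM^X_{\Nis}(k)\rightarrow H_iM^X_{\et}(k)\xrightarrow{a}\Lambda.\]
The first arrow is an isomorphism by proposition~\ref{main}. By lemmas~\ref{isrigid} and~\ref{detect}(1), every linear form on $H_iM^X_{\et}(k)$ comes from exactly one $a$.
\end{proof}

\end{document}
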